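\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathrm{E}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Separating internal and external dynamics with two correlated channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Methods that split the activity of a complex system into an internal and an external part rely on a conserved total, on many weakly correlated components, on an independent reference signal, or on a model of the drive. We show that none of these is needed when the activity is carried by independent agents, each adding at most $D$ counts to the record. Two correlated channels and a set of linear equations then generically recover the size of both contributions, for an unknown network and an unknown, nonstationary drive. With $\Lambda$ agents per interval and a drive comparable to the internal noise, $T$ intervals give an error of order $(\Lambda^{D-1}/T)^{1/2}$. We prove that no method and no fixed number of channels can improve this rate. Even one channel determines the separation uniquely, but the record it requires grows exponentially with $\Lambda$.
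\end{abstract}
\maketitle

Counters placed on routers, roads and web servers deliver long parallel records of activity. Such records fluctuate for two reasons: the demand placed on the system changes, and the system distributes a given demand in a random way. The balance between the two controls how fluctuations scale with the mean flux \cite{scaling}. An observer, however, usually sees only a few components of a large network, does not see the demand, and cannot assume that nearby components fluctuate independently. How many components must be watched, and for how long, to tell the two causes apart?

Argollo de Menezes and Barab\'asi \cite{mb} took the external part of each signal to be a fixed share of the total observed activity. This works in their fully monitored random walk model, where the total is imposed from outside. Otherwise the internal noise of the total is counted as external. Later methods need many weakly correlated channels \cite{bnb}, or channels that are independent at fixed drive \cite{dual,bel}. Ratios of derivatives of the generating function eliminate the drive \cite{bel,sic}, but they have been converted into internal cumulants by assuming an independent reference channel. The volume corrections of Ref.~\cite{hkrs}, developed for nuclear collisions, retain a bias set by the unknown internal correlations. Other approaches take the distribution of the drive as known \cite{decomp}, or test a bound on the order of the internal correlations within a chosen family of drives \cite{cubic}.

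Here we separate the two contributions without these assumptions, using only a bound on what a single agent can add to the record. We give an explicit two-channel method, bound its error, and show that it applies to the random walk model of Ref.~\cite{mb}. We then prove that its rate is optimal, and determine what can be done with one channel.

Consider $N$ channels with counts $f_i(t)$, $t=1,\ldots,T$. In interval $t$ a Poisson number of agents, with mean $\lambda(t)$, reaches the monitored components. Each agent independently leaves a {\it footprint} $x=(x_1,\ldots,x_N)$ with probability $p(x)$, where $x_i$ is the number of counts it adds to channel $i$. We assume $1\le\sum_ix_i\le D$ and $\mu_i=\sum_xp(x)x_i>0$. The unknown distribution $p$ contains the topology and the routing rules, and agents that visit several components make the internal noise correlated. The drive $\lambda(t)$ is an arbitrary unknown sequence. We write $\av{\cdot}$ for the time average and $\E$ for the expectation, and assume $\Lambda=\av{\lambda}\ge1$. The separation we seek is
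\begin{equation}
f_i^{ext}(t)=\mu_i\lambda(t),\qquad f_i^{int}(t)=f_i(t)-\mu_i\lambda(t).
\label{split}
\end{equation}
With $v=\av{\lambda^2}/\Lambda^2-1$, the ratio $\eta_i=\sigma_i^{ext}/\sigma_i^{int}$ of Ref.~\cite{mb} is given by
\begin{equation}
\eta_i^2=\frac{v\,(\Lambda\mu_i)^2}{\Lambda\sum_xp(x)x_i^2}.
\label{eta}
\end{equation}

The fixed-share rule does not converge to (\ref{eta}). For two equivalent channels it returns $(f_1+f_2)/2$ and $\pm(f_1-f_2)/2$ as the external and internal parts. If the drive is constant and the channels have correlation coefficient $r_{12}$, it therefore reports $\eta^2=(1+r_{12})/(1-r_{12})\ge1$, although $\eta=0$.

To do better we use generating functions. Let $(1+u)^x=\prod_i(1+u_i)^{x_i}$ and
\begin{equation}
\psi(u)=\sum_xp(x)\left[(1+u)^x-1\right].
\label{psi}
\end{equation}
The measurable quantity $\hat G(u)=\av{(1+u)^{f(t)}}$ has expectation
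\begin{equation}
G(u)=F(\psi(u)),\qquad F(s)=\av{e^{\lambda s}}.
\label{G}
\end{equation}
Thus $\ln G=\kappa(\Lambda\psi)$, where $\kappa(s)=\ln F(s/\Lambda)=s+vs^2/2+\cdots$. The internal dynamics enters through a polynomial of degree at most $D$, and the drive distorts it by a function of one variable. We undo the distortion by looking for the function that turns $\ln G$ back into such a polynomial.

Fix an order $k>D$ and truncate power series at degree $k$. Let $[\cdot]_\le$ denote the terms of degree at most $D$, $[\cdot]_>$ those of degree $D+1,\ldots,k$, and $\|\cdot\|$ the Euclidean norm of the coefficients. The series $\hat K=\ln\hat G$ generates the measured factorial cumulants. The method is the linear least squares problem
\begin{equation}
\min_{a_2,\ldots,a_k}\Big\|\Big[\hat K+\sum_{j=2}^ka_j\hat K^j\Big]_>\Big\| .
\label{ls}
\end{equation}
Its solution provides estimates of $\Lambda\psi$ and $v$,
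\begin{equation}
\hat\Psi=\Big[\hat K+\sum_{j=2}^ka_j\hat K^j\Big]_\le,\qquad \hat v=-2a_2,
\label{est}
\end{equation}
and hence $\hat\eta_i^2=\hat v\,(\partial_i\hat\Psi)^2/(\partial_i^2\hat\Psi+\partial_i\hat\Psi)$, evaluated at $u=0$. One pair of channels serves the whole system. Once $v$ is known, any other channel under the same drive has external variance $v\av{f_i}^2$, whether or not its footprints are bounded.

For $D=2$ the elimination can be done by hand. Let $\gamma_{ij}$ and $\gamma_{ijl}$ be the derivatives of $\ln G$ at $u=0$, divided by the mean count of each channel that appears as an index. Let $\beta_{ij}$ be the same for $\Lambda\psi$. Then $\gamma_{ij}=v+\beta_{ij}$ and $\gamma_{ijl}=\kappa'''(0)+v(\beta_{ij}+\beta_{il}+\beta_{jl})$, so that
\begin{equation}
v=\frac{\gamma_{111}-2\gamma_{112}+\gamma_{122}}{\gamma_{11}-2\gamma_{12}+\gamma_{22}}
\label{d2}
\end{equation}
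for every drive, provided that the denominator is not zero.

For general $D$ we call $p$ {\it regular at order} $k$ if $[\psi^2]_>,\ldots,[\psi^k]_>$ are linearly independent. We will see that this is the typical case for $N\ge2$. The size of the fluctuations is measured by
\begin{equation}
S=\max\left\{\Lambda^{1/2},\ \av{(\lambda-\Lambda)^{2k}}^{1/2k}\right\},
\end{equation}
and we assume $S\le B\Lambda$ for some fixed $B$. Below, $C$ and $c$ are positive constants that may change from line to line. They may depend on $p$, $N$, $D$, $k$ and $B$, but not otherwise on the drive, nor on $\Lambda$ or $T$. Our main result is the following.

(i) {\it Let $p$ be regular at order $k$, let $0<\delta<1$, and suppose that $\rho=S^{k-1}/(\delta\Lambda T)^{1/2}\le c$. Then with probability at least $1-\delta$}
\begin{equation}
\|\hat\Psi/\Lambda-\psi\|\le C\rho,\qquad \Lambda|\hat v-v|\le C\rho,
\label{bound}
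\end{equation}
{\it and therefore $|\hat\eta_i^2-\eta_i^2|\le C(1+\eta_i^2)\rho$. The constants are uniform in a neighborhood of $p$.}

To prove (i) we first show that the sampling noise is equivalent to a small change of $\psi$. Put $\xi=(\lambda-\Lambda)/S$, so that $\av{\xi}=0$ and $\av{\xi^{2k}}\le1$. Put also $u=y/S$ and $\psi_S(y)=S\psi(y/S)$, whose coefficients are bounded because $S\ge1$. Since different intervals are independent, the series $R(y)=e^{-\Lambda\psi}(\hat G-G)$ has covariance
\begin{equation}
\E\,R(y)R(y')=\frac1T\Big\langle e^{\xi[\psi_S(y)+\psi_S(y')]}\big(e^{\lambda\chi/S^2}-1\big)\Big\rangle .
\label{cov}
\end{equation}
Here $\chi=S^2[\psi(u+u'+uu')-\psi(u)-\psi(u')]$, with $uu'$ taken componentwise. It has no terms of degree below two, so its coefficients in $y,y'$ are bounded too.

Up to total degree $2k$, each coefficient of the average in (\ref{cov}) is a bounded combination of the moments $\av{\xi^j(\lambda/S^2)^l}$ with $l\ge1$ and $j+2l\le2k$. These are at most $C\Lambda/S^2$ in modulus, because $\lambda\le\Lambda(1+B|\xi|)$ and $\Lambda\le S^2$. By Chebyshev's inequality, with probability at least $1-\delta$,
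\begin{equation}
\|R\|\le \frac CS\left(\frac{\Lambda}{\delta T}\right)^{1/2}\le C\rho .
\end{equation}
Logarithms and compositions of truncated series are polynomial maps of the coefficients, hence Lipschitz on bounded sets. From $\hat K=\Lambda\psi+\ln(\av{e^{\xi\psi_S}}+R)$ we thus obtain
\begin{equation}
\frac S\Lambda\hat K=h(\psi_S)+O\big((\delta\Lambda T)^{-1/2}\big),
\label{h}
\end{equation}
where $h(s)=s+(S/\Lambda)\ln\av{e^{\xi s}}=(S/\Lambda)\kappa(\Lambda s/S)$. The series $h$ has bounded coefficients and $h'(0)=1$, so the same holds for its inverse. The error in (\ref{h}) can therefore be moved inside the argument of $h$. Returning from $\psi_S$ to $\psi$ multiplies a coefficient of degree $j$ by $S^{j-1}$, and we find
\begin{equation}
\hat K=\kappa(\Lambda\hat\psi),\qquad \|\hat\psi-\psi\|\le C\rho .
\label{noise}
\end{equation}

The drive now drops out of (\ref{ls}) exactly. The series $s+a_2s^2+\cdots+a_ks^k$ form a group under composition, and $\kappa$ belongs to it. Hence $\hat K+\sum_ja_j\hat K^j$ runs over the same family as $\Lambda(\hat\psi+\sum_{j=2}^kb_j\hat\psi^j)$, with $b_2=\Lambda(a_2+v/2)$. In the new unknowns we minimize $\|[\hat\psi]_>+\sum_jb_j[\hat\psi^j]_>\|$. Since $[\psi]_>=0$, Eq.~(\ref{noise}) gives $[\hat\psi]_>=O(\rho)$, while the vectors $[\hat\psi^j]_>$ lie within $O(\rho)$ of linearly independent ones. For $\rho\le c$ the minimizer is therefore unique and has $b_j=O(\rho)$. This proves (\ref{bound}), and the bound on $\hat\eta_i^2$ follows from (\ref{eta}).

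For $N\ge2$ almost every $p$ is regular at the lowest order, $k=D+1$. Indeed, regularity fails only where certain minors vanish, and these are homogeneous polynomials in the coefficients of $\psi$. The positive multiples of (\ref{psi}) contain an open set of the polynomials of degree at most $D$ that vanish at zero. It is thus enough to exhibit one such polynomial with a nonzero minor. Take $\psi=u_1+u_2^2+\cdots+u_2^D$. The highest power of $u_1$ in $[\psi^j]_>$ is $j-1$ for $2\le j\le D$, and $D+1$ for $j=D+1$. These powers are distinct, which gives independence.

The question of which contribution dominates is hardest when $S$ is of order $\Lambda^{1/2}$, so that $\eta_i$ is at most of order one. In this regime (i) gives, for almost every $p$ and at any fixed confidence,
\begin{equation}
|\hat\eta_i^2-\eta_i^2|\le C\left(\Lambda^{D-1}/T\right)^{1/2}.
\label{rate}
\end{equation}

A particular network need not be generic, so we also give a criterion that can be checked: {\it if the part $H$ of $\psi$ of degree $D$ is nonzero and has a nonrepeated irreducible factor, then $p$ is regular at order $2D$.} Suppose that $\phi(s)=\sum_{j=2}^{2D}b_js^j$ satisfies $[\phi(\psi)]_>=0$, and let $Q=[\phi(\psi)]_\le$. Then $\partial_i\psi\,\partial_jQ-\partial_j\psi\,\partial_iQ$ is $O(|u|^{2D})$ and has degree at most $2D-2$, so it vanishes.

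If $Q$ has leading part $Q_d$ of degree $d\ge1$, the same identity holds for $H$ and $Q_d$. Euler's relation turns it into $DH\nabla Q_d=dQ_d\nabla H$, whence $Q_d^D\propto H^d$. Counting the nonrepeated factor shows that $D$ divides $d$, so $d=D$ and $Q_d\propto H$. Subtracting a multiple of $\psi$ from $Q$ lowers its degree and preserves the identity, so by the same argument the difference is constant. As $Q$ has no constant or linear term, while $\psi$ has a linear term, we get $Q=0$ and then $\phi=0$.

Let us apply this to the model of Ref.~\cite{mb}. Walkers start at random nodes of a connected undirected network without self-loops, and $n$ successive positions of each walker are counted. We monitor just two nodes, at distance four or more. Visits to them are at least two steps apart, so $D=\lceil n/2\rceil$, and a walker that keeps returning to either node attains this value. A sequence of $D$ visits involving both nodes would take at least $2(D-2)+4>n-1$ steps. Hence $H$ is a combination of $u_1^D$ and $u_2^D$ with positive coefficients, and its linear factors are distinct. Any such pair of nodes is regular at order $2D$, whatever the rest of the network looks like.

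In Ref.~\cite{mb} the number of walkers $M(t)$ is itself the drive. This case is covered as well, with $x=0$ now allowed and $\lambda$ replaced by $M$. We have $G=\av{e^{M\ln(1+\psi)}}$, and the derivation of (\ref{noise}) holds with $\ln(1+\psi)$ in place of $\psi$. Exponentiating restores (\ref{noise}) for $\psi$, with $\kappa(s)=s+(v-1/\Lambda)s^2/2+\cdots$. Thus (\ref{bound}) holds with $\hat v=-2a_2+1/\av{M}$. The mean $\av{M}$ must be supplied, because walkers that miss both nodes leave no trace.

The power of $\Lambda$ in (\ref{rate}) cannot be lowered by another method or by adding channels.

(ii) {\it Fix $N\ge1$ and $D\ge2$, and let $p$ be positive on all allowed footprints. For all large $\Lambda$ and $T$ and every estimator, there is a system with footprint distribution near $p$, mean rate of order $\Lambda$ and $S\le C\Lambda^{1/2}$, on which the error in $\eta_i^2$ exceeds $c\min\{1,(\Lambda^{D-1}/T)^{1/2}\}$ with probability at least $1/3$.}

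We start from the undriven system $\lambda\equiv\Lambda$ and gradually move fluctuations from the agents to the drive. Let
\begin{equation}
\psi_\theta=\left[\frac{\psi}{1+\theta\psi}\right]_\le,\qquad \partial_\theta\psi_\theta=-[\psi_\theta^2]_\le .
\label{path}
\end{equation}
For small $\theta\ge0$ this has the form (\ref{psi}) with weights $p_\theta\ge p/2$. Their sum may differ from one, which only rescales $\lambda$. In each interval we draw the drive independently as the value at ``time'' $\theta$ of the diffusion $d\lambda=(2\lambda)^{1/2}dW$, started at $\Lambda$ and frozen when it reaches $\Lambda/2$ or $3\Lambda/2$. Let $J$ be the indicator of freezing. The quadratic variation is at most $3\Lambda\theta$, so the exponential martingale inequality \cite{ry} gives $\E J\le2e^{-\Lambda/24\theta}$. By It\^o's formula, $G_\theta=\E\,e^{\lambda\psi_\theta}$ obeys, with no truncation at order $k$,
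\begin{equation}
\partial_\theta G_\theta=\E\Big[\lambda\big(\psi_\theta^2-[\psi_\theta^2]_\le-J\psi_\theta^2\big)e^{\lambda\psi_\theta}\Big].
\label{ito}
\end{equation}
Apart from the term with $J$, the parenthesis contains only monomials of degree above $D$.

Each degree costs a factor $\Lambda^{-1/2}$. Given $\lambda$, the numbers $n_i$ of agents whose whole footprint is one count in channel $i$ are independent Poisson variables with means $\nu_i\ge c\Lambda$. If $\pi_\nu$ is the Poisson law, the Charlier polynomial $\mathcal C_j(n)=\partial_\nu^j\pi_\nu(n)/\pi_\nu(n)$ satisfies
\begin{equation}
\E\,\mathcal C_j(n)(1+u)^n=u^je^{\nu u},\qquad \E\,\mathcal C_j^2=j!/\nu^j .
\end{equation}
Replacing each monomial $\prod_iu_i^{j_i}$ in the parenthesis of (\ref{ito}) by $\prod_i\mathcal C_{j_i}(n_i)$, we get $\partial_\theta G_\theta=\E[Z(1+u)^f]$ with
\begin{equation}
\E Z^2\le C\Lambda^{2-(D+1)}+C\,\E J\le C\Lambda^{1-D}.
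\end{equation}
The derivative of the log-likelihood of one reading is then $\E[Z|f]$, so the Fisher information of the whole record is at most $CT\Lambda^{1-D}$. By the Cauchy--Schwarz inequality, the total variation distance between the records at $0$ and at $\theta$ is at most $C\theta(T\Lambda^{1-D})^{1/2}$. It is below $1/10$ for $\theta=c\min\{1,(\Lambda^{D-1}/T)^{1/2}\}$.

The drive at $\theta$ has variance at least $\theta\Lambda(1-\E J)$, and its central moments of order $j$ are $O((\theta\Lambda)^{j/2})$, again by the martingale inequality. For large $T$ the sequence drawn therefore has $S\le C\Lambda^{1/2}$ and $\eta_i^2\ge c\theta$ with probability at least $9/10$. An estimator with error below $c\theta/2$ would distinguish it from the undriven system. The two failure probabilities must add up to at least $4/5$, which proves (ii).

We turn to a single channel, for which Ref.~\cite{mb} regards separation as impossible. With unbounded footprints it is indeed ambiguous: a Poisson-distributed drive acting on single counts mimics a constant drive acting on Poisson-distributed bursts \cite{feller} (see also \cite{bel}). Bounded footprints remove the ambiguity, with no regularity condition.

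(iii) {\it For every $N\ge1$, among systems with bounded footprints and with $F$ finite everywhere, $G$ determines both $p$ and the distribution of $\lambda$. For $N=1$, if $\lambda\le L$ and $p(D)\ge p_0>0$, then $p$ and $\eta^2$ can be estimated at any fixed confidence with error at most $e^{CL}/T^{1/2}$, where $C$ depends only on $D$, $p_0$ and the confidence.}

Equations $F\circ\psi=\tilde F\circ\tilde\psi$ with polynomial inner functions were classified by Flatto and Lysenko \cite{flatto}. The positivity of $\lambda$ allows a direct argument, which also gives the error bound. Let $N=1$ and $d=\deg\psi\ge\deg\tilde\psi$, and write $\tilde\psi=\omega\psi+Q$ with $\omega\ge0$, $\deg Q<d$ and $Q(0)=0$. For real $y\ge1$ let $z_1,\ldots,z_d$ be the complex roots of $\psi(z)=\psi(y)$. Then $G(z_l)=G(y)$, so
\begin{equation}
\tilde F(\tilde\psi(y))=|\tilde F(\tilde\psi(z_l))|\le\tilde F(\re\tilde\psi(z_l)).
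\label{roots}
\end{equation}
Since $\tilde F$ is strictly increasing on the real axis, $\tilde\psi(y)\le\re\tilde\psi(z_l)$. Averaging over $l$ gives
\begin{equation}
Q(y)\le\frac1d\sum_{l=1}^d\re Q(z_l).
\label{trace}
\end{equation}
By Newton's identities, the power sums of the roots of order below $d$ do not involve the constant term $\psi(y)$. The right side of (\ref{trace}) is thus independent of $y$, and $Q$ is bounded above as $y\to\infty$. Because $\tilde\psi(y)\to\infty$, this forces $\omega>0$. Exchanging the two systems now shows that $Q$ is also bounded below, so $Q=0$. Finally $\psi(-1)=\tilde\psi(-1)=-1$ gives $\omega=1$, and $F=\tilde F$. For $N>1$ the total count determines $F$ in this way, and then $\psi=F^{-1}(G)$ for real $u$.

For the error bound take two systems with $\lambda\le L$, $\Lambda\ge1$ and $p(D)\ge p_0$. Then $p_0\le\omega\le1/p_0$, and the right side of (\ref{trace}) is at most $C_1\|Q\|$, with $C_1$ depending only on $D$ and $p_0$. Choose $y_0$ so large that $\max_{1\le y\le y_0}|Q(y)|\ge(C_1+1)\|Q\|$ for every $Q$ of degree below $D$ with $Q(0)=0$. For $y\le y_0$ all the roots lie in a fixed disk $|z|\le z_0$.

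Suppose that $|G-\tilde G|\le\epsilon\le1/2$ on this disk. The inequality (\ref{roots}) then holds up to $2\epsilon$. So does (\ref{trace}), because $\tilde\psi(y)\ge1$ and $\tilde F'\ge1$ on the positive axis. Together with the exchanged inequality this gives $|Q(y)|\le C_1\|Q\|+2\epsilon/p_0$, hence $\|Q\|\le2\epsilon/p_0$. Since $\omega-1=Q(-1)$, we obtain $\|\psi-\tilde\psi\|\le C\epsilon$. The derivatives $G'(0)=\Lambda\psi'(0)$ and $G''(0)=\Lambda\psi''(0)+\av{\lambda^2}\psi'(0)^2$ then fix $\eta^2$ up to $\epsilon$ times a polynomial in $L$. Finally, $\E|\hat G-G|^2\le e^{CL}/T$ on the circle of radius $2z_0$, and Cauchy's formula carries this bound to the maximum over the disk. The admissible system whose $G$ is closest to $\hat G$ on the disk therefore has the accuracy claimed in (iii).

The exponential factor cannot be avoided.

(iv) {\it Let $N=1$ and $D\ge2$, and let $p$ be positive on $1,\ldots,D$. For large $\Lambda$ there is a randomly driven system, with $\lambda\le C\Lambda$ and $\eta^2\ge c$, whose record is within total variation $Te^{-c\Lambda}$ of the record of the undriven system.}

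Fix a small $\theta>0$ in (\ref{path}). In one variable $\psi_\theta$ is invertible near zero, so $\psi=g(\psi_\theta)$ there, with $g(s)=s+\theta s^2+\cdots$. We construct a drive whose generating function is almost $e^{\Lambda g(s)}$. Choose $r$ such that $g$ is analytic, with $\re g''\ge\theta$, on the square $s=\tau+i\zeta$, $|\tau|,|\zeta|\le r$. Taylor's formula gives $\re g(\tau+i\zeta)\le g(\tau)-\theta\zeta^2/2$. For a small $\tau_0<r$ let $\lambda_\pm=\Lambda g'(\pm\tau_0)$, which lie in $[\Lambda/2,3\Lambda/2]$, and define on $[\lambda_-,\lambda_+]$ the real function
\begin{equation}
q(\lambda)=\frac1{2\pi i}\int_{-ir}^{ir}e^{\Lambda g(s')-\lambda s'}ds' .
\end{equation}

For $\lambda=\Lambda g'(\tau)$ we deform the contour into the polygon $\Gamma_\tau$ through $-ir$, $\tau-ir$, $\tau+ir$ and $ir$. Its vertical side crosses the saddle point and contributes $[2\pi\Lambda g''(\tau)]^{-1/2}e^{-\Lambda I(\tau)}[1+o(1)]$, uniformly in $\tau$. Here $I(\tau)=\tau g'(\tau)-g(\tau)$ lies between $\theta\tau^2/2$ and $C\tau^2$. On the horizontal sides the integrand is at most $\exp[\Lambda(C\tau_0^2-\theta r^2/2)]$, which is negligible in comparison if $\tau_0$ is small enough. Hence $q>0$ for large $\Lambda$.

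Integrating over $\lambda$ first, we can write $\int q(\lambda)e^{\lambda s}d\lambda$ for $|s|<\tau_0/2$ as
\begin{equation}
\frac1{2\pi i}\int_{\Gamma_{\tau_0}}e^{\Lambda g(s')}\,\frac{e^{\lambda_-(s-s')}-e^{\lambda_+(s-s')}}{s'-s}\,ds' .
\end{equation}
Moving the $\lambda_-$ term to $\Gamma_{-\tau_0}$ picks up the residue at $s'=s$. On $\Gamma_{\pm\tau_0}$ the preceding estimates give $|e^{\Lambda g(s')-\lambda_\pm s'}|\le e^{-c\Lambda}$. In a small fixed disk around $s=0$, therefore,
\begin{equation}
\int_{\lambda_-}^{\lambda_+}q(\lambda)e^{\lambda s}d\lambda=e^{\Lambda g(s)}+O(e^{-c\Lambda}).
\label{mimic}
\end{equation}
Up to exponentially small corrections, $q$ is a probability density with mean $\Lambda$ and variance $2\theta\Lambda$. We normalize it, draw $\lambda(t)$ independently from it, and use the footprints $\psi_\theta$. This system has $\eta^2\ge c$.

Now compare its generating function with $e^{\Lambda\psi}$ on the circle $|1+u|=1$. Near $u=0$ they differ by $O(e^{-c\Lambda})$, by (\ref{mimic}). Elsewhere both are that small, because $p(1)>0$ makes $\re\psi$ and $\re\psi_\theta$ at most $-c$. By Fourier inversion, the probabilities of each value of $f$ differ by $O(e^{-c\Lambda})$. Values above $4D\Lambda$ require more than $4\Lambda$ agents and are exponentially rare in both systems. Summing over the values and the intervals proves (iv). For drives bounded by a multiple of $\Lambda$, the logarithm of the record length needed by one channel is thus of order $\Lambda$, whereas a regular pair needs only a power of $\Lambda$.

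Uniqueness also lets us split the signals at each instant. Finitely many counts do not fix $\lambda(t)$, so some error is unavoidable. Let $P(n|\lambda)$ be the probability of the reading $f=n$ at rate $\lambda$. Among all functions of the simultaneous readings, the mean square error in $f_i^{ext}(t)$ is minimized by the conditional mean
\begin{equation}
f_i^{*}(n)=\mu_i\,\frac{\av{\lambda P(n|\lambda)}}{\av{P(n|\lambda)}} .
\label{bayes}
\end{equation}
This is strictly better than the fixed-share rule. With exact shares that rule is unbiased and has some mean square error $e_0>0$. Shrinking it toward the mean already multiplies $e_0$ by $(\sigma_i^{ext})^2/[(\sigma_i^{ext})^2+e_0]$.

Following the empirical Bayes idea \cite{robbins}, we can attain the error of (\ref{bayes}) from the data alone, for any $N$, given bounds $D$ and $L$. The pairs formed by $p$ and a distribution on $[0,L]$ with mean at least one make up a compact set. The map from this set to the distribution of $f$ is continuous and, by (iii), one-to-one, so its inverse is uniformly continuous. The pair that best fits the histogram of $f$ in total variation therefore approaches the true pair in probability as $T\to\infty$. The fitted version of (\ref{bayes}) then converges uniformly on the readings whose probability exceeds any fixed threshold. The other readings occupy an arbitrarily small fraction of the time if the threshold is low, and both rules are bounded by $DL$. The excess of the time-averaged square error thus tends to zero.

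Our results place no stationarity condition on the drive. Reference \cite{mb} left open the case of internal nonstationarity, in which activity shifts between groups of nodes. If each group keeps its own footprint distribution, such a shift only changes the rate at which agents reach the group. Statements (i) and (iii) then apply group by group, and separate the noise of the agents from the combined effect of the drive and the shifts.

If instead $p$ may drift freely and $D\ge2$, no method can succeed. Write $\lambda\psi=au_1+bu_1^2+\cdots$, keep the other terms fixed, and draw $(a,b)$ independently in each interval from a density that is positive on a small admissible disk. Add $(\partial_a^2+\partial_b)\varphi$ to this density, where $\varphi\ge0$ is a small smooth bump inside the disk. Integration by parts shows that $G$, and with it the law of the record, is unchanged. Yet the variance of $a=f_1^{ext}$ grows by $2\int\varphi$.

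We have assumed integer counts and agents that do not interact and that finish within one interval, which excludes congested traffic. The constants depend on $D$ and $p$, and we have not tested the method on data. It is most promising when an agent contributes only a few counts, as do cars passing neighboring sensors, particles from few-body decays \cite{hkrs}, or small assemblies of neurons \cite{cubic}. For such systems Eq.~(\ref{ls}) measures the external fluctuations from two channels whose internal correlations are unknown, and (ii) shows how long the record must be before any method can do so without further assumptions.

\end{document}
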